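# Hubs and Ultra-Small Worlds on Surfaces of High Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniformly random simple triangulations with $n$ vertices and genus $g$, over almost the whole range between $g\sim n$ and $g\sim n^2$. We prove that the typical distance is $(1+o(1))\ln n/\ln(g/n)+O(1)$, which locates the passage from small to ultra-small worlds. We also prove that the degree distribution has a phase transition at $g_c=n^{3/2}\sqrt{\ln\ln n/72}$. Well below $g_c$ the degrees follow a $1/k$ law on the logarithmic scale. Near $g_c$ a fraction $\min\{1,(g/g_c)^{2/3}\}$ of the vertices are hubs of almost equal degree.

## 1 Introduction

Two questions are usually asked first about a large network: how its links are shared among the nodes, and how many steps separate two nodes. Networks with distances of order $\ln n$ are called small worlds [1], and those with distances of order $\ln\ln n$ ultra-small worlds [2].

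Aste, Di Matteo and Hyde [3] proposed to control both features through the genus of an embedding surface. In simulations of simple triangulations with $g\le n+1$ they saw small worlds at $g\sim n$, and degrees following a power law with exponent close to 1 and a cutoff. They suggested a phase transition in the degree distribution. They also predicted ultra-small worlds as $g$ approaches the genus $g^*\sim n^2/12$ of the complete graph. Further numerical work appeared in [4].

Rigorous results have concentrated on triangulations in which loops and multiple edges are allowed. For genus proportional to $n$, Budzinski and Louf found the local limit [5], and Budzinski, Chapuy and Louf proved that distances are of order $\ln n$ [6]. Lions and Louf found large expander subgraphs [7], and Lions obtained the sharp constant for typical distances [8]. When the genus is unconstrained there are only logarithmically many vertices, with Poisson–Dirichlet degrees [9–11]. None of these results covers simple triangulations with $g\gg n$.

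This paper treats that range, in the ensemble of [3]. We obtain: 1) the degree law at moderate genus; 2) the location and shape of a phase transition in that law; 3) the typical distance.

The proofs compare a random greedy construction with an entropy bound that reveals the vertices in random order. This strategy comes from work on permanents and designs [12–14]. The cost $e^{-d^2/4}$ of simplicity below parallels the classical one for $d$-regular graphs [15]. Deriving expansion from counting, and deleting poorly expanding sets, are ideas used in [6,7].

## 2 Triangular Embeddings

Let $\mathcal T(n,g)$ be the set of oriented triangulations of the closed connected surface of genus $g$, on the vertex set $\{1,\dots,n\}$, without loops or multiple edges. Let $\tau(n,g)$ be its size and $T$ a uniform element. This measure is stationary for the random edge switching (T1) of [3].

A *dart* is a directed edge. There are $N=6n+12(g-1)$ darts and $N/3$ faces, and the mean degree is $d=N/n$. Put $\lambda=\ln n$ and $L=\ln\ln n$. Throughout, $n\to\infty$ and

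$$d/\lambda^C\to\infty,\qquad n/(d\lambda^C)\to\infty\qquad\text{for every fixed }C. \tag{1}$$

Define

$$\rho=\min\Big\{1,\Big(\frac{d^2}{2nL}\Big)^{1/3}\Big\}\sim\min\{1,(g/g_c)^{2/3}\},\qquad g_c=n^{3/2}\sqrt{L/72}.$$

We write "whp" for "with probability tending to 1".

**Theorem 1.** *The following hold whp.*

*(a) If $g=o(n^{3/2}/L)$, then for each $\alpha\in[0,1]$ there are $(\alpha+o(1))n$ vertices of degree at most $d^\alpha$. The maximum degree is $d^{1+o(1)}$.*

*(b) If $g/g_c\to0$, all but $o(n)$ vertices have degree $o(d)$.*

*(c) If $g/g_c$ is bounded away from $0$, then $(\rho+o(1))n$ vertices have degree $(1+o(1))d/\rho$, and all but $o(n)$ of the others have degree $o(d)$.*

Part (a) is the law $P(k)\propto1/k$, read on the logarithmic scale. By (c), the network is almost regular once $g\ge g_c$.

**Theorem 2.** *For independent uniform vertices $u,v$, whp*

$$(1-o(1))\frac{\ln n}{\ln d}\le \operatorname{dist}(u,v)\le(1+o(1))\frac{\ln n}{\ln d}+4 .$$

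In particular, for fixed $a>0$ and $g=n^{1+a/\ln\ln n}$, the typical distance is $(1/a+o(1))\ln\ln n$. It is bounded once $g\ge n^{1+a}$. The ultra-small worlds predicted in [3] therefore exist, but they occur far below $g^*$.

We write $\operatorname{vol}S$ for the sum of the degrees in $S$. We pass to subsequences when separating cases. Set

$$K=d/\rho,\qquad U=nL+d^2=o(N),\qquad W=W(N)=\frac{(N-1)!!}{(N/3)!\,3^{N/3}}.$$

Then $K^2\ge2\rho nL$, with equality if $\rho<1$. Also $W(N+6)/W(N)=N+O(1/N)$.

## 3 Elementary Moves

**Splits.** Take a dart $xy_1$ and $k-1$ consecutive neighbours $y_1,\dots,y_{k-1}$ of $x$. Replace the fan of triangles $xy_iy_{i+1}$ by a wheel with rim $xy_1\cdots y_{k-1}$ and a new centre $n+1$. The genus and simplicity are preserved, no edge is created between old vertices, and only $x$ can lose degree. The inverse move contracts an edge that lies in no non-facial triangle. We call such an edge *contractible*.

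A *random $\kappa$-split* chooses $k\in[4,\kappa]$ with probability proportional to $1/k$, and a uniform dart among those whose tail has degree at least $3\kappa$.

**Lemma 3.** *Let $\kappa\to\infty$ and $\kappa=o(d)$. If a measure gives each element of $\mathcal T(n,g)$ mass at most $\mu$, its image under a random $\kappa$-split gives each element of $\mathcal T(n+1,g)$ mass at most $(1+o(1))\mu/(N\ln\kappa)$.*

*Proof.* At least $N-3\kappa n$ darts are permitted, so each choice has probability $(1+o(1))/(kN\ln\kappa)$. A triangulation in which $n+1$ has degree $k$ arises from at most $k$ splits, one for each choice of $x$. ∎

**Tubes and merges.** Two disjoint faces with no edge between them can be replaced by a *tube* of six triangles. This adds six edges.

Suppose all vertices of a face containing $y$ are at distance at least 3 from $z$. Join this face by a tube to a face containing $z$, so that $zy$ is an edge, and contract $zy$. This *merges* $z$ into $y$ and preserves simplicity. The degree of $y$ grows by $\deg z$, and the other four vertices of the two faces gain at most 2 each.

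## 4 A Bottom-up Construction

Start from disjoint oriented triangles and glue some of their sides in pairs, respecting orientation. A vertex of the resulting complex is *closed* if it is interior and *open* otherwise. An open vertex $a$ has one incoming and one outgoing free side, which lead to its boundary neighbours $a^-$ and $a^+$. So the numbers of open vertices and of free sides are equal.

**Proposition 4.** *If $d^2/n\to\infty$, then $\ln\tau(n,g)\ge\ln W-(\frac14+o(1))d^2$.*

*Proof.* Fix a small $\delta>0$ and put $\xi=\sqrt{d/n}/\lambda$, so that $N\xi^2=d^2/\lambda^2$. Start with $N_0/3$ triangles, where $6\mid N_0$ and $N-N_0=C_0N\xi^2+O(1)$ for a large absolute constant $C_0$. We create closed vertices $1,\dots,n$ in turn.

*Step 1: the process.* For $1\le v\le n+1$ put

$$x_v=1-(v-1)(1-\xi)/n,\qquad \bar F_v=2\lceil N_0x_v^2/2\rceil .$$

For $v\le n$ put $\beta_v=(\bar F_v-\bar F_{v+1})/2\sim dx_v$. A *schedule* is an integer sequence with $|b_v-\beta_v|\le\delta\beta_v$ and $\sum b_v=\sum\beta_v$. A sum of independent symmetric unimodal variables has its mode at the centre. Hence there are at least $N^{-1}\prod\delta\beta_v$ schedules. Fix one.

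Two open vertices *conflict* if they have a common closed neighbour or are at distance at most 3 along the boundary. A tuple $(a_1,\dots,a_b)$ of open vertices is *admissible* if no two entries conflict and no $a_i^+$ conflicts with $a_{i+1}^-$, with indices taken modulo $b$.

At step $v$, choose a uniform admissible tuple of length $b=b_v$. Glue each side $a_ia_i^+$ to $a_{i+1}^-a_{i+1}$. The $a_i$ become the closed vertex $v$, and each pair $a_i^+,a_{i+1}^-$ becomes one open vertex.

Every edge between open vertices remains a free side, and every component keeps a boundary. The triples $\{a_i^-,a_i,a_i^+\}$ are disjoint and mutually non-adjacent, and identified vertices have no common neighbour. So the graph stays simple. Before step $v$ the number of open vertices is

$$F_v=\bar F_{n+1}+2\sum_{w\ge v}b_w=(1+O(\delta))Nx_v^2 .$$

*Step 2: the process stays good.* Let $r_u$ be the number of open neighbours of a closed vertex $u$. Let $\ell(a)$ be the number of corners at an open vertex $a$, which is one more than its number of closed neighbours. Call the state before step $v$ *good* if

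- (A) $r_u\le(1+\delta)b_u(F_v/F_u)^{1/2}$ for all $u<v$, and
- (B) $\ell(a)\le\lambda^4/x_v$ for all open $a$.

By (A), $r_u\le(1+O(\delta))dx_v\le 2dx_v$, and so $\sum_a\ell(a)\le4Nx_v$. In a good state each open vertex conflicts with at most $D=2d\lambda^4+7$ open vertices. Moreover

$$b_vD/F_v=O(y),\qquad y:=\lambda^5\sqrt{d/n}=o(1/\lambda).$$

Given the other entries, $a_i$ is uniform on a set of size $(1-O(y))F_v$. Consequently

$$\frac{1-O(y)}{F_v}\le\mathbb P(a_i=a)\le\frac2{F_v},\qquad \mathbb P(a_i=a,\ a_{i+1}=a')\le\frac4{F_v^2}. \tag{2}$$

For the lower bound, note that by the upper bound a fixed $a$ is compatible with the other entries with probability $1-O(y)$.

Consider (A). Initially $r_u=b_u$. At most one neighbour of $u$ is chosen at each step. So at step $w$ the value $r_u$ drops by one with probability at least $r_uh_w$, where $h_w=(1-O(y))b_w/F_w$, and otherwise it is unchanged. For $z\ge1$, Bernoulli's inequality bounds the conditional mean of $z^{r_u}$ after the step by $(1+(z-1)(1-h_w))^{r_u}$.

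Iterate this bound. On the event that all earlier states are good, $r_u$ obeys at time $v$ the Chernoff bound for a binomial variable with $b_u$ trials and success probability

$$\prod_{u<w<v}(1-h_w)\sim(F_v/F_u)^{1/2}.$$

Here we used $F_{w+1}=F_w-2b_w$, $\sum b_w/F_w=O(\lambda)$ and $\sum(b_w/F_w)^2=o(1)$. The mean of this binomial is $\Omega(d\xi)\ge n^{1/5}$. Hence whp the first bad state does not violate (A).

Consider (B). Fix $x\in\{1,\frac12,\frac14,\dots\}$ with $x\ge\xi/2$, and put

$$s=x\lambda^{-5/2},\qquad Y=\sum_a\big(e^{s\ell(a)}-1-s\ell(a)\big).$$

Initially $Y\le Ns^2$. Closing a vertex lowers $Y$. Identifying two open vertices raises it by $(e^{s\ell}-1)(e^{s\ell'}-1)$.

While the state is good, $x_v\ge x$ and $Y\le sNx$, we have $\sum_a(e^{s\ell(a)}-1)\le5sNx_v$. By (2), the expected increase at step $v$ is then $O(s^2d/x_v)$. These increases sum to $O(s^2N\lambda)$, so $Y$ exceeds $sNx$ during this period with probability $O(\lambda^{-3/2})$.

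The bound $Y\le sNx$ gives $\ell(a)\le3\lambda/s$, which implies (B) when $x\le x_v\le2x$. There are $O(\lambda)$ values of $x$. Thus whp all states are good.

*Step 3: counting.* In a good state, two independent uniform open vertices conflict with probability

$$p\le\frac{\sum_ur_u^2+7F_v}{F_v^2}\le(1+O(\delta))\frac{1-x_v}{nx_v^2}+\frac7{F_v}.$$

We use the local lemma [16, Lemma 5.1.1] in the following form. Suppose that $m$ events have probability at most $p$, and that each is independent of all but $o(1/p)$ of the others. Then none occurs with probability at least $e^{-(1+o(1))pm}$.

Admissibility excludes $\binom{b_v}2+b_v$ events. Each depends on $O(b_v)$ others, and $b_vp=O(y)$. So at least $F_v^{b_v}e^{-(1+o(1))pb_v^2/2}$ tuples are admissible. The exponents satisfy

$$\sum_v\frac{pb_v^2}2\le(1+O(\delta))\frac{d^2}{2n}\sum_v(1-x_v)+O(d)\le\Big(\frac14+O(\delta)\Big)d^2 .$$

Good histories have total probability at least $1/2$. Their number is therefore at least $\frac12e^{-(1/4+O(\delta))d^2}\prod F_v^{b_v}$. Also $\prod F_v^{b_v}\ge(N_0-1)!!\,N^{-F_{n+1}}$.

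The final gluing, with its labelled closed vertices, determines the schedule, and it determines each tuple up to cyclic shift. Divide by $\prod b_v$, sum over schedules, and forget the numbering of triangles and sides. We obtain at least

$$W\exp\big(-(\tfrac14+O(\delta))d^2-O_\delta(n)-O(N\xi^2\lambda)\big) \tag{3}$$

complexes. The last two error terms are $o(d^2)$.

*Step 4: completion.* There remain $F=O(N\xi^2)$ open vertices, of degree at most $\lambda^4/\xi+1$. Closed vertices have degree at most $2d\lambda^4$.

Fill each boundary cycle with a zigzag triangulation, and insert a vertex of degree 3 into one of its triangles. The chords are new edges by Step 1. Chain the components together by tubes at the inserted vertices. Call the formerly open and the inserted vertices *surplus*. There are at most $2F$ of them, each with $O(1)$ surplus neighbours.

A face is *usable* if its vertices are not surplus and have degree at most $3d\lambda^4$. Merge each surplus vertex $z$ in turn into a usable face at distance at least 3 from $z$. We check that such a face always exists.

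Surplus vertices never gain surplus neighbours, so their degrees stay below $2\lambda^4/\xi$. Any other vertex has degree at most $4d\lambda^4$ after it last belongs to a chosen usable face. It later gains at most 2 per surplus neighbour. Thus all degrees stay at most $12d\lambda^4$.

The total degree added is $O(F\lambda^4/\xi)=o(N)$, so all but $o(N)$ faces are usable. Only $O(d^2\lambda^{12}/\xi)=o(N)$ faces come within distance 2 of $z$. Hence the merge is possible.

We now have a connected simple triangulation on $n$ vertices with $N_0+O(F)$ darts. This is at most $N$ if $C_0$ is large. Add $O(F)$ tubes between usable faces to reach genus exactly $g$.

Each of the $O(F)$ modifications can be undone by naming $O(1)$ vertices. So a triangulation arises from at most $N^{O(F)}=e^{o(d^2)}$ complexes. Let $\delta\to0$ in (3). ∎

**Corollary 5.** *Under (1),*

$$\ln\tau(n,g)\ge\ln W+\Phi-o(n+K^2),\qquad \Phi=(1-\rho)n\ln\ln d-K^2/4 .$$

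*In particular, $\tau(n,g)\ge We^{-O(U)}$. If $d=o(\sqrt n/L)$, then $\tau(n,g)\ge W(\ln d)^ne^{-o(n)}$.*

*Proof.* Apply Proposition 4 with $\lceil\rho n\rceil$ vertices. The mean degree is then $(1+o(1))K$, and the hypotheses hold by (1) if $\rho=1$ and by $K^2=2\rho nL$ otherwise.

Add the remaining vertices by Lemma 3 with $\kappa=d/\ln d$. Each multiplies the count by at least $(1-o(1))N\ln d$, while $W$ is multiplied by $(1+o(1))N$. For the last assertion, note that $\rho L\to0$. ∎

## 5 A Top-down Description

Put $\theta=\lceil\lambda^2\rceil$. The *core* of $T$ is its largest subgraph of minimum degree at least $\theta$. Let $Z$ be the set of vertices outside the core. Let $c_v$ be the degree of $v$ in the core, with $c_v=0$ on $Z$, and put $c(S)=\sum_{v\in S}c_v$. At most $\theta|Z|$ edges meet $Z$. Hence

$$\sum_v(\deg v-c_v)\le2\theta n. \tag{4}$$

Cut $T$ into its triangles and reassemble it one vertex at a time. We process $Z$ first, in an order given below, and then the core in uniformly random order. *Processing* $v$ means gluing its $b_v$ still unglued edges. Let $F_v$ be the number of free sides just before this.

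If $b_v\ge1$, then $v$ consists of $b_v$ open vertices, its *pieces*. Declare a uniform piece *active*. In each of $b_v-1$ *free steps*, glue the outgoing side of the active piece to the incoming side of the next piece. The last gluing closes $v$ and is forced.

A *rule* assigns to each free step in the core a probability distribution on the $F-1$ other free sides, where $F$ is their current total number. It may depend on the current complex and on the labels of the processed and active vertices. Its *gain* on a fixed triangulation is

$$\gamma(T)=\mathbb E\sum_{\text{free steps}}\ln\big((F-1)\cdot\text{probability of the correct side}\big).$$

The expectation is over the order and the starting pieces.

**Lemma 6.** *Let $\psi>0$ satisfy $\psi(0)=1$ and $\sum_{b=1}^n1/(b\psi(b))\le1$. Put $\zeta=C(L\ln d)^{1/2}$, with $C$ a large absolute constant. For every rule,*

$$\sum_{T\in\mathcal T(n,g)}\zeta^{-|Z|}\exp\Big(\gamma(T)-\sum_{v\notin Z}\mathbb E\ln\psi(b_v)\Big)\le We^{o(n)}.$$

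*Proof.* We describe a random procedure that glues $N/3$ numbered triangles and labels the vertices. Each $T$ corresponds to $(N/3)!\,3^{N/3}$ outputs. It suffices to show that each of these has probability at least $e^{-o(n)}/(N-1)!!$ times the summand.

*Outside the core.* Fix a spanning forest of $T$ whose roots are the core vertices. Process its leaves in $Z$ in order of label, and process any other vertex of $Z$ immediately after its last child. Each vertex precedes its parent, so $b_v\ge1$ on $Z$.

The procedure guesses $Z$ by including each label with probability $\eta=(L/\ln d)^{1/2}=o(1)$. With fair coins it guesses the set of leaves and, at each stage, whether a leaf comes next. It guesses $b=b_v$ with probability $1/(C'Lb(1+b/\theta))$, and makes the free steps uniformly.

For a leaf it chooses a uniform open vertex, which is a piece of $v$ with probability $b/F_v$. For any other vertex it guesses the label, and which of the $b'$ edges glued at the preceding vertex leads to $v$. Since $F_v/n\ge d/2\ge\theta^2$, this succeeds with probability

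$$\frac1{nb'}\ge\frac b{F_v}\cdot\frac1{(1+b/\theta)(1+b'/\theta)}.$$

As $\sum_Zb_v\le\theta|Z|$, we have $\prod_Z(1+b_v/\theta)\le2^{|Z|}$. So, apart from the free steps, this phase succeeds with probability at least $e^{-o(n)}\zeta^{-|Z|}\prod_ZF_v^{-1}$.

*In the core.* The procedure draws a uniform order of the labels. It guesses $b_v=0$ with probability $1/n$, and $b_v=b\ge1$ with probability $(1-1/n)/(b\psi(b))$.

If $b_v=0$, it picks a uniform unlabelled closed vertex. This case costs at most a factor $n^2$. Its expected number of occurrences is $\sum_{v\notin Z}1/(c_v+1)\le n/\theta=o(n/\lambda)$.

If $b_v\ge1$, it picks a uniform open vertex and follows the rule. The $b_v$ correct starting pieces cancel the factor $1/b_v$.

*The product.* Over all gluings, the factors $1/(F-1)$ multiply to $1/(N-1)!!$. Each vertex with $b_v\ge1$ has a factor $1/F_v$ in place of the factor $1/(F_v-2b_v+1)$ of its forced step. The ratios telescope:

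$$\prod_{b_v\ge1}\frac{F_v-2b_v+1}{F_v}\ge\frac1{N+1}.$$

Jensen's inequality over the order and the starting pieces completes the proof. ∎

Take $\psi(b)=2\lambda$ for $b\ge1$ and use Corollary 5. For every rule and every $y$,

$$\mathbb P(\gamma(T)\ge y)\le e^{O(U)-y}. \tag{5}$$

To compute gains, generate the order from independent uniform times. Condition on the time of a core vertex $v$, so that every other core vertex is later with probability $x$. Condition also on whether boundedly many other vertices are earlier or later. For $x$ bounded away from $0$, Chebyshev's inequality gives, with probability $1-o(1)$,

$$b_v-1\sim xc_v,\qquad F_v\sim x^2N. \tag{6}$$

This is uniform in $T$, because $c_v\ge\theta$ and $\sum_u(\deg u)^2\le nN=o(N^2)$.

**Lemma 7.** *Fix $k$ and let $\Lambda\to\infty$. Let $\mathcal H$ be a family of $e^{O(N)}$ maps, each assigning a vertex set $H(u)$ to every vertex $u$. Whp, for every $H\in\mathcal H$, only $o(N)$ triples $(w,u,u')$ satisfy all of the following: $u$ and $u'$ are distinct neighbours of $w$ at most $k$ places apart around $w$; $u'\in H(u)$; and $\operatorname{vol}H(u)\le N/\Lambda$.*

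*Proof.* Fix $H$. When $u$ is active, consider the open vertices lying at most $k$ places from a processed member of $H(u)$ around some processed vertex. Let $Q$ be the set of candidate sides entering them. Then $|Q|\le2k\operatorname{vol}H(u)$.

Use the equal mixture of the uniform distribution and the uniform distribution on $Q$, or just the former if $Q$ is empty. Every step gains at least $-\ln2$.

By (4), all but $o(N)$ triples lie in the core. For such a triple, the following hold together with probability bounded below:

- the time of $u$ lies in the middle third, and $F_u\ge N/10$;
- $w$ and $u'$ are earlier than $u$;
- on each side of $w$ around $u$, the nearest core neighbour other than $u'$ is later than $u$;
- the piece of $u$ adjacent to $w$ is not the starting piece.

The step that attaches this piece then has its correct side in $Q$ and gains $\ln\Lambda-O_k(1)$. At most $4k$ triples use the same step. Thus $\varepsilon N$ triples force $\gamma(T)\ge\Omega_k(\varepsilon N\ln\Lambda)-N$. Apply (5) and a union bound over $\mathcal H$. ∎

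### The cost of simplicity

The *simplicity rule* excludes every side entering another open vertex that shares a processed neighbour with the active piece. It is uniform on the remaining sides. The correct side is never excluded, since $T$ is simple. Excluding $e$ sides gains at least $e/F$.

Fix $k$. For a path $v,u,w$ in the core, list the core neighbours of $w$ other than $v$ in cyclic order, starting after $u$. Let $j=j(v,u,w)$ be the position of the first neighbour of $v$ in this list, or $k$ if that is smaller. Call the path *certified* if $u$ is earlier than $v$, while $w$ and at least one of the first $j$ listed vertices are later than $v$. Given $x$, this has probability $(1-x)x(1-(1-x)^j)$.

For fixed $v$ and $w$, distinct certified paths give distinct pieces of $w$. Indeed, they are separated on both sides by edges that stay unglued while $v$ is processed. The piece of $w$ adjacent to $u$ is excluded from the moment that $u$ is adjacent to the active piece. Averaged over the starting piece, this accounts for $(b_v-1)/2$ free steps.

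At each step one of these excluded sides may be the current side itself, which costs $O(\sum1/F)=O(\lambda)$ in total. Since $\int_0^1(1-x)(1-(1-x)^j)\,dx=j/(2j+4)$, estimate (6) gives

$$\gamma(T)\ge\frac{1-o(1)}{4N}\sum_{(v,u,w)}c_v\,\frac j{j+2}-O(\lambda). \tag{7}$$

**Lemma 8.** *Whp, any disjoint sets $S,S'$ with no edge between them satisfy $c(S)c(S')=O(NU)$.*

*Proof.* When $v\in S'$ is active, exclude the sides entering open vertices adjacent to a processed member of $S$. Repeat the preceding computation over the core darts $(u,w)$ with $u\in S$, taking $j=1$. It gives $\gamma(T)\ge\Omega(c(S)c(S')/N)-O(\lambda)$. Apply (5) and a union bound over at most $4^n$ pairs. ∎

**Lemma 9.** *Suppose $d\ge\sqrt n/\lambda$.*

*(i) Whp the vertices of degree greater than $d\lambda^8$ have volume $o(N)$.*

*(ii) Suppose also that $\rho$ is bounded away from $0$, and put $\tilde c_v=\min(c_v,3K)$. Whp the simplicity rule has*

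$$\gamma(T)\ge\frac1{4N}\sum_{(u,v)}\tilde c_u\tilde c_v-o(K^2),$$

*where the sum is over core darts.*

*Proof.* (i) Since $j\ge1$, (5) and (7) give $\sum_{(u,v)}c_uc_v=O(NU)=O(Nd^2\lambda^3)$ whp. So only $o(N)$ core darts have $c_u>d\lambda^8/2$ and $c_v\ge d\lambda^{-4}$. At most $N\lambda^{-4}$ have $c_v<d\lambda^{-4}$. Now use (4).

(ii) Let $V'$ be the set of core vertices of degree at most $d\lambda^8$. Fix $\varepsilon>0$. Call two vertices of $V'$ *twins* if they have at least $\varepsilon d$ common neighbours in $V'$.

Sample each edge inside $V'$ with probability $1/\lambda$. Let $H(u)$ consist of the vertices other than $u$ that have at least $\varepsilon d/(2\lambda^2)$ common neighbours with $u$ in the sample. By Chernoff's bound, some sample has at most $N/\lambda$ edges and puts every twin of every $u$ in $H(u)$.

There are $e^{O(N)}$ edge sets of this size. Counting paths of length two gives $\operatorname{vol}H(u)\le d^2\lambda^{27}=o(N)$. So Lemma 7 applies.

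Call a core dart $(u,w)$ *clean* if $u$ and the $k$ vertices following it around $w$ lie in $V'$, and none of those is a twin of $u$. By (i), (4) and Lemma 7, whp all but $o(N)$ darts are clean. For a clean dart, at most $k\varepsilon d$ vertices $v\in V'$ have $j(v,u,w)<k$.

In (7), lower the weight $c_v$ of each path to $\tilde c_v\tilde c_u/c_u$. The total weight is then $(1-o(1))\sum\tilde c_u\tilde c_v=O(NK^2)$. The paths through a given dart $(u,w)$, or a given dart $(v,u)$, weigh at most $9K^2$.

Discard the paths with $v\notin V'$ or with $(u,w)$ not clean. This loses $o(NK^2)$. Discarding the remaining paths with $j<k$ loses at most $3k\varepsilon NK^2$. Take $\varepsilon=k^{-2}$ and let $k\to\infty$. ∎

## 6 Degree Distribution

### The $1/k$ law

Assume $d=o(\sqrt n/L)$. Let $\varphi$ be bounded and uniformly continuous on $[0,\infty)$. Apply Lemma 6 with the uniform rule and

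$$\psi(b)=A\ln d\,\Big(1+\frac b{d\ln d}\Big)e^{-\varphi(\ln b/\ln d)},\qquad A=\int_0^1e^\varphi+o(1).$$

For $v\notin Z$, the variable $b_v$ is uniform on $\{0,\dots,c_v\}$. So $\ln b_v/\ln d$ is within $o(1)$ of $\ln c_v/\ln d$ with probability $1-o(1)$. Also $\sum c_v/(d\ln d)=o(n)$ and $\zeta=o(\ln d)$.

Taking $\varphi=0$ and comparing with Corollary 5 gives

$$\tau(n,g)=W(\ln d)^ne^{o(n)},\qquad |Z|=o(n)\ \text{ whp}. \tag{8}$$

For general $\varphi$ we get

$$\mathbb E\exp\sum_{v\notin Z}\varphi(\ln c_v/\ln d)\le\Big(\int_0^1e^\varphi\Big)^ne^{o(n)}.$$

Apply Markov's inequality with $\pm s\varphi$ and let $s\to0$. The empirical law of $\ln c_v/\ln d$ over the core converges in probability to the uniform law on $[0,1]$. By (4), all but $o(n)$ vertices have $\deg v-c_v\le\theta^2=d^{o(1)}$. This proves the first assertion of Theorem 1(a).

### The maximum degree

We keep the assumption $d=o(\sqrt n/L)$. Fix $\varepsilon\in(0,\frac12)$ and put $\kappa=d^\varepsilon$. We first show that

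$$\tau(n,g)\le C_\varepsilon N\kappa\,\tau(n-1,g). \tag{9}$$

Call a vertex *removable* if it has degree at most $\kappa$ and a contractible edge. Vertex $n$ is removable in at most $N\kappa\,\tau(n-1,g)$ triangulations. By symmetry of labels, it suffices to show that at least half of all triangulations have more than $\delta n$ removable vertices, where $\delta=\varepsilon/5$.

Suppose not. To each triangulation with at most $\delta n$ removable vertices, apply $j=\lfloor\delta n\rfloor$ random $\kappa$-splits. A given edge belongs to a replaced triangle with probability $O(\kappa/N)$ at each split. We follow three kinds of vertices.

- A vertex of degree above $\kappa$ keeps degree above $\kappa$.
- A non-removable vertex of degree at most $\kappa$ has a non-facial triangle through each of its edges. It stays non-removable unless one of these at most $3\kappa$ edges is hit. This has probability $O(\kappa^2/d)=o(1)$.
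- A new vertex stays removable unless one of its edges is hit, because splits create no edges between existing vertices.

So whp the result has at most $2j+o(n)$ removable vertices, and these include all but $o(n)$ of the last $j$ labels. By symmetry of labels, the fraction of $\mathcal T(n+j,g)$ with this property is at most

$$4^je^{o(n)}\Big/\binom{n+j}j\le(4\delta)^je^{o(n)}.$$

Lemma 3 now gives $\tau(n+j,g)\ge\tau(n,g)(\frac54N\ln d)^je^{-o(n)}$. This contradicts (8), and (9) follows.

Now let $j=\lceil\lambda\rceil$, and suppose vertex 1 has degree $D\ge d^{1+2\varepsilon}$. Take $j$ disjoint blocks of $\lfloor D/j\rfloor$ consecutive neighbours. In each block split off a fan with $k\ge4$, and label the new vertices in any order. There are at least $(D^2/10j)^j$ choices, and all are recoverable from the result.

In the result, vertex 1 has degree at most $D$ and is adjacent to the last $j$ labels. By symmetry this holds for a fraction at most $(D/n)^j$ of $\mathcal T(n+j,g)$. With (9), we obtain

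$$\mathbb P(\deg1=D)\le\big(O(j)\,d^{1+\varepsilon}/D\big)^j=o(n^{-2})$$

uniformly in $D$. A union bound completes Theorem 1(a).

### The transition

For $d\le\sqrt n/\lambda$, part (b) follows from (a). So assume $d\ge\sqrt n/\lambda$. Then $\ln\ln d=L+O(1)$ and $\zeta\le\lambda^{2/3}$. In Lemma 6 take

$$\psi(b)=C\min\{\lambda,(1+|\ln(b/d)|)^2\}.$$

We always have $\mathbb E\ln\psi(b_v)\le L+O(1)$. If $c_v\ge\varepsilon d$, we have $\mathbb E\ln\psi(b_v)=O_\varepsilon(1+c_v/d)$. Let $n_\varepsilon$ be the number of vertices with $c_v<\varepsilon d$, including those in $Z$. Lemma 6, Corollary 5 and Markov's inequality give, whp,

$$\gamma(T)-Ln_\varepsilon+\tfrac13L|Z|\le-\Phi+O_\varepsilon(n)+o(K^2). \tag{10}$$

If $\rho\to0$, then $K^2=o(nL)$ and $\Phi\sim nL$. With the uniform rule, (10) yields $n_\varepsilon=n-o(n)$ and $|Z|=o(n)$. Together with (4), this proves (b).

Now let $\rho$ be bounded away from $0$, and use the simplicity rule. Put

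$$t_v=c_v/K,\qquad M=\frac{K^2}{2\rho n},\qquad h(t)=t\ln\min(t,3)-t+1 .$$

Then $\sum t_v\sim\rho n$ and $M\ge L$, with $M=L$ when $\rho<1$. The inequality $z\ge1+\ln z$ gives

$$\tilde c_u\tilde c_v\ge K^2\big(1+\ln\min(t_u,3)+\ln\min(t_v,3)\big).$$

By Lemma 9(ii), whp

$$\gamma(T)\ge\frac{K^2}4+M\sum_vt_v\ln\min(t_v,3)-o(K^2)=-\Phi+M\sum_vh(t_v)-o(K^2).$$

Insert this into (10). A vertex counted by $n_\varepsilon$ has $t_v<\varepsilon$, and $h\ge h(\varepsilon)$ on $[0,\varepsilon]$. Therefore

$$\sum_{t_v\ge\varepsilon}h(t_v)+\frac{L|Z|}{3M}\le(1-h(\varepsilon)+o(1))\,n. \tag{11}$$

Let $\varepsilon\to0$ slowly, so that the right side is $o(n)$. For fixed $\delta>0$ we have $h(t)=\Omega_\delta(1+t)$ when $|t-1|>\delta$. Hence the vertices with $t_v\ge\varepsilon$ and $|t_v-1|>\delta$ number $o(n)$, and they contribute $o(n)$ to $\sum t_v$.

Those with $t_v<\varepsilon$ also contribute $o(n)$. Since $\sum t_v\sim\rho n$, there are $(\rho+o(1))n$ vertices with $t_v=1+o(1)$. With (4), this proves (c). ∎

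We record one consequence. Whp,

$$\text{every set } S \text{ with } c(S)=O(U) \text{ has } o(n) \text{ vertices}. \tag{12}$$

Indeed, if $d^2=O(nL)$, then $|Z|=o(n)$ by (8), (10) or (11), and every core vertex has $c_v\ge\theta\gg U/n$. If $d^2\gg nL$, then all but $o(n)$ vertices have $c_v\ge d/2\gg U/n$.

## 7 Small and Ultra-Small Worlds

*Lower bound in Theorem 2.* If $d\le\sqrt n/\lambda$, the maximum degree is whp $d^{1+o(1)}$. For fixed $\varepsilon>0$, every ball of radius $(1-\varepsilon)\ln n/\ln d$ then has $o(n)$ vertices. Otherwise $\ln n/\ln d\le2+o(1)$, and $u,v$ are whp distinct and non-adjacent because $d=o(n)$.

*Upper bound.* We first choose a parameter $\Gamma$. If $d\le\sqrt n/\lambda$, choose $\Gamma=d^{o(1)}$ with $\Gamma\ge\lambda$ such that whp all degrees are at most $d\Gamma$. Otherwise take $\Gamma=\lambda^8$. In both cases, by (1),

$$U\Gamma^5=o(N),\qquad\theta\Gamma^5=o(d),\qquad d\Gamma=o(n).$$

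Delete the vertices of degree above $d\Gamma$. By Lemma 9(i), this removes $o(N)$ edges whp.

For a nonempty set $S$, let $S'$ be the set of vertices with at least $\Gamma^2$ neighbours in $S$ in the current graph. Volumes are always measured in $T$. As long as some $S$ with $\operatorname{vol}S\le n$ sends at least $\Gamma^2|S|$ darts to $S'$, delete all edges between $S$ and $S'$.

Let $H(v)$ be the union of the sets $S$ used in the rounds with $v\in S'$. Each such round removes at least $\Gamma^2$ edges at $v$. Thus

$$\operatorname{vol}H(v)\le(d\Gamma/\Gamma^2)\,n=N/\Gamma .$$

The sizes $|S|+|S'|$ sum to at most $2N/\Gamma^2$ over all rounds, so $H$ belongs to a fixed family of $e^{O(N)}$ maps. Each deleted edge, with an adjacent face, gives a triple as in Lemma 7 with $k=1$. So whp only $o(N)$ edges are deleted.

Finally, repeatedly delete vertices whose current degree is below $d/\Gamma$. This removes at most $N/\Gamma$ edges. The remaining graph $T'$ keeps all but $o(N)$ edges of $T$.

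Let $S\subseteq V(T')$ have volume at most $n$. It sends at least $|S|d/\Gamma$ darts in $T'$. Fewer than $\Gamma^2|S|$ of them end in $S'$, and any other vertex receives fewer than $\Gamma^2$. So $S$ has at least $q|S|$ neighbours in $T'$, where

$$q=\frac d{2\Gamma^3}=d^{1-o(1)}.$$

Hence, around any vertex $u_1$ of $T'$, some ball of $T'$ of radius $r\le\ln n/\ln q$ has volume above $n$. It contains a subset with volume between $n/2$ and $n$, and this subset has at least $n/(2d\Gamma)$ vertices. Its neighbourhood in $T'$ has at least $n/(4\Gamma^4)$ vertices, each of degree at least $d/\Gamma$.

Let $B_i$ be the ball of radius $i$ around $u_1$ in $T$. By (4), $c(B_{r+1})\ge N/(8\Gamma^5)$. We now apply Lemma 8 twice.

First, the complement of $B_{r+2}$ has core volume $O(U\Gamma^5)=o(N)$, so $c(B_{r+2})\ge N/2$. Second, the complement of $B_{r+3}$ has core volume $O(U)$. By (12), it contains only $o(n)$ vertices.

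In the same way, Lemma 8 and (12) show that all but $o(n)$ vertices lie in $T'$ or are adjacent to it. So whp $u$ is within distance 1 of some $u_1\in V(T')$, and $v$ is within distance $r+3$ of $u_1$. Therefore

$$\operatorname{dist}(u,v)\le\frac{\ln n}{\ln q}+4=(1+o(1))\frac{\ln n}{\ln d}+4. \qquad∎$$

Condition (1) leaves out the genera within a polylogarithmic factor of $n$ or of $n^2$. We have also not determined the shape of the cutoff in the degree law, nor the time that the T1 dynamics needs to approach the uniform measure.
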